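\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{mar}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\vol}{vol}

\title[Torelli theorems for the Calabi--Yau covers of $E^{[n]}$]{Torelli theorems for the Calabi--Yau covers of Hilbert schemes of points of Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

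\begin{abstract}
Let $E$ be a complex Enriques surface, let $n\geq 2$, and let $X_E$ be the Calabi--Yau manifold which is the universal cover of the Hilbert scheme $E^{[n]}$. We prove that $E$ is determined by the birational class of $X_E$, and also by the derived category of $X_E$ (Theorem 1.1). We show that every K\"ahler deformation of $X_E$, small or not, is birational to $X_{E'}$ for a unique Enriques surface $E'$ (Theorem 1.2), and we prove a global Torelli theorem for this deformation class (Theorem 1.3). For $n=2$ we show that a Hodge isometry of the middle cohomology alone does not determine the birational class (Theorem 1.4).
\end{abstract}

\maketitle

\section{Introduction}
All varieties are complex, and $n\geq 2$ is a fixed integer. If $E$ is an Enriques surface, the universal cover $X_E$ of the Hilbert scheme $E^{[n]}$ has degree two and is a Calabi--Yau manifold of dimension $2n$ \cite[Theorem 3.1]{OS}. We study how $E$ can be recovered from $X_E$, and we describe the whole deformation class of $X_E$. A Calabi--Yau manifold birational to $X_E$ will be called a \emph{model} of $X_E$.

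\medskip
Hayashi \cite[Theorem 1.3]{Ha} proved that $X_E\cong X_{E'}$ implies $E^{[n]}\cong E'^{[n]}$ when $n\geq 3$. He also proved that an automorphism of $E^{[n]}$ preserving the Hilbert--Chow divisor comes from $E$. Sarkar \cite{Sa} has recently studied when this divisor is automatically preserved, with Enriques surfaces among the cases treated. These results concern isomorphisms. The birational geometry of $E^{[n]}$ is richer: for example, moduli spaces of stable objects on $E$ with primitive Mukai vector of odd rank are birational to Hilbert schemes \cite{Be,NY}. Our first result replaces isomorphism by birational or derived equivalence, for every $E$ and every $n\geq2$.

\begin{thm}\label{thm:1}
Let $E$ and $E'$ be Enriques surfaces, and let $Y$ and $Y'$ be models of $X_E$ and $X_{E'}$. If $Y$ and $Y'$ are birational, or if $D^b(Y)\simeq D^b(Y')$, then $E\cong E'$. In particular, the following are equivalent:
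\begin{enumerate}
\item $E\cong E'$;
\item $X_E\cong X_{E'}$;
\item $X_E$ and $X_{E'}$ are birational;
\item $D^b(X_E)\simeq D^b(X_{E'})$;
\item $E^{[n]}$ and $E'^{[n]}$ are birational.
\end{enumerate}
\end{thm}

For $n=1$ this fails, since a $K3$ surface can have arbitrarily many non-isomorphic Enriques quotients \cite[Theorem 0.1]{Oh}. For Hilbert schemes of $K3$ surfaces, derived equivalence does not imply birationality \cite{MMY}. Sosna \cite[Corollary 3.3]{So} considered a related birational question for quotients of Hilbert schemes of the $K3$ covers of generic Enriques surfaces.

\medskip
We turn to deformations. By Fantechi \cite{Fa} and Hayashi \cite[Theorem 1.1]{Ha}, the small deformations of $X_E$ come from those of $E$. Our second result treats all deformations. Deformation equivalence and parallel transport always refer to chains of smooth proper families with connected bases and K\"ahler fibres.

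\begin{thm}\label{thm:2}
Let $Y$ be a compact K\"ahler manifold deformation equivalent to a model of $X_E$. Then $Y$ is a model of $X_{E'}$ for an Enriques surface $E'$, unique up to isomorphism. If $n\geq3$ and $Y$ is deformation equivalent to $X_E$ itself, then $Y$ is the universal cover of a manifold deformation equivalent to $E^{[n]}$.
\end{thm}

Thus the birational classes in the deformation class of $X_E$ correspond bijectively to the isomorphism classes of Enriques surfaces, and derived equivalent members of this class are birational.

\medskip
The third result is a global Torelli theorem. Condition (2) is modelled on Verbitsky's theorem for hyperk\"ahler manifolds \cite{Ve}. Integral cohomology is taken modulo torsion. The \emph{transcendental lattice} $T(Y)$ is the smallest primitive sub-Hodge structure of $H^{2n}(Y,\Z)$ whose complexification contains $H^{2n,0}(Y)$.

\begin{thm}\label{thm:3}
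Let $Y$ and $Y'$ belong to the deformation class of the manifolds $X_E$. The following are equivalent:
\begin{enumerate}
\item $Y$ and $Y'$ are birational;
\item some parallel transport operator $H^{2n}(Y,\Z)\to H^{2n}(Y',\Z)$ preserves the Hodge structures;
\item there are an isomorphism of Hodge structures $H^{2n}(Y,\Z)\to H^{2n}(Y',\Z)$ and a linear isomorphism $H^1(Y,T_Y)\to H^1(Y',T_{Y'})$ which are compatible with contraction.
\end{enumerate}
If $Y$ is a model of $X_E$ with $E$ very general, they are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{3}
\item $T(Y)\cong T(Y')$ as integral Hodge structures.
\end{enumerate}
\end{thm}

One would like to replace (2) and (3) by the existence of a Hodge isometry, and to drop the hypothesis on $E$ in (4). Neither is possible in general.

\begin{thm}\label{thm:4}
\begin{enumerate}
\item For $n=2$, there are non-isomorphic Enriques surfaces $E_1$ and $E_2$ such that $H^4(X_{E_1},\Z)$ and $H^4(X_{E_2},\Z)$ are Hodge isometric.
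\item For all $n\geq2$ and $l\geq 1$, there are pairwise non-isomorphic Enriques surfaces $E_1,\dots,E_l$ such that the lattices $T(X_{E_i})$ are all Hodge isometric.
\end{enumerate}
\end{thm}

By Theorem \ref{thm:1}, the manifolds in these examples are neither birational nor derived equivalent.

The proofs of Theorems \ref{thm:1} and \ref{thm:3} rest on two facts. First, $H^1(Y,T_Y)$ and its complex conjugate generate a copy of $\mathfrak{so}_{12}$ acting on part of $H^{2n}(Y,\C)$. The use of such a Lie algebra as a derived invariant follows Taelman \cite{Ta}. Second, the orthogonal group of the Enriques period lattice is a maximal arithmetic group. This lets us recover the period of $E$ without computing the integral cohomology of $Y$.

\begin{mar}
We do not decide whether Theorem \ref{thm:4}(1) extends to $n\geq3$. Nor do we classify the Fourier--Mukai partners of $X_E$: we prove neither that every model is a partner nor that every partner is a model.
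\end{mar}

\section{Preliminaries}
A Calabi--Yau manifold is a simply connected compact K\"ahler manifold $Y$ of dimension $d\geq3$ with trivial canonical bundle and $h^{p,0}(Y)=0$ for $0<p<d$. It is projective, and its Kuranishi space is smooth. By slicing a Hilbert scheme, one realizes $Y$ as a fibre of a smooth projective family over a smooth irreducible variety whose Kodaira--Spencer map is everywhere bijective. We call this an \emph{algebraic Kuranishi family} of $Y$.

Write $E=K/\langle\sigma\rangle$, where $K$ is a $K3$ surface. Let $\sigma_{ij}$ act on $K^n$ by $\sigma$ on the $i$-th and $j$-th factors. Let $H\cong(\Z/2)^{n-1}\rtimes\mathcal S_n$ be generated by the $\sigma_{ij}$ and the permutations of the factors. We use the following facts from \cite[Theorem 2.7 and Sections 3, 5]{Ha}. There is a resolution $\varphi:X_E\to K^n/H$. The Kuranishi family of $E$ induces that of $X_E$. Moreover,
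\begin{equation}\label{eq:hodge}
h^{2n-1,1}(X_E)=10,\qquad h^{1,1}(X_E)=10+e_n,
\end{equation}
where $e_2=2$ and $e_n=1$ for $n\geq3$. For $n\geq 3$, the covering involution of $X_E\to E^{[n]}$ acts trivially on $H^2$.

We also use the fact that birational projective varieties with Gorenstein quotient singularities and trivial canonical bundle have the same orbifold Hodge numbers. This is due to Kontsevich in the smooth case and to Batyrev and Denef--Loeser for global quotients; see \cite{Ya}. In particular, \eqref{eq:hodge} holds for all models.

\medskip
Put $N=U\oplus U(2)\oplus E_8(-2)$, a lattice of signature $(2,10)$. Let $\cD$ be one component of
\[
\{[\omega]\in\mathbb P(N_\C):(\omega,\omega)=0,\ (\omega,\bar\omega)>0\},
\]
and let $\Gamma\subset O(N)$ be its stabilizer. We write $\omega$ also for $[\omega]$. Let $\cD^\circ\subset\cD$ be the connected open set of points orthogonal to no vector of square $-2$ in $N$. A \emph{marking} of $E$ is an isometry of $N$ with the anti-invariant lattice $H^2(K,\Z)^-$ under which $H^{2,0}(K)$ becomes a point of $\cD$, the \emph{period}. By Horikawa and Namikawa \cite{Ho,Na}, the set of periods is $\cD^\circ$, and two Enriques surfaces are isomorphic exactly when their periods lie in one $\Gamma$-orbit. The period identifies the Kuranishi space of $E$ with an open subset of $\cD^\circ$; we write $E_t$ for the fibre over $t$.

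Let $V\subset N_\Q^{\otimes n}$ be the space of traceless symmetric tensors. It is spanned by the tensors $x^n=x\otimes\cdots\otimes x$ with $x$ isotropic, and it is an absolutely irreducible module over $\fg=\mathfrak{so}(N_\Q)$. We regard $\fg$ as a subalgebra of $\mathfrak{gl}(V)$, and write $g_V$ for the action of an isometry $g$. A point $\omega\in\cD$ defines Hodge structures $N_\omega$ and $V_\omega$, with $V_\omega^{2n,0}=\C\omega^n$, and a Hodge structure on $\fg$. Put $\fp_\omega=\fg^{-1,1}$; this is the tangent space of $\cD$ at $\omega$. Since $V_\C$ is irreducible and $\fg_\C$ is simple,
\begin{equation}\label{eq:gen}
\omega^n\text{ generates }V_\C\text{ under }\fp_\omega,\qquad
\fp_\omega\text{ and }\bar\fp_\omega\text{ generate }\fg_\C .
\end{equation}

We call $\omega$, and an Enriques surface with period $\omega$, \emph{generic} if the Hodge group of $N_\omega$ is $SO(N_\Q)$. The non-generic points form a countable union of proper closed analytic subsets, and this is the meaning of ``very general'' in Theorem \ref{thm:3}. For generic $\omega$, the Hodge structure $V_\omega$ is simple and the only Hodge isometries of $N_\omega$ are $\pm1$.

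Let $L$ be the odd unimodular lattice of signature $(2,10)$, and $L_0$ its sublattice of vectors of even square. Then $L_0\cong U(2)\oplus U\oplus E_8(-1)$. Following Allcock \cite{Al}, we identify $N$ with $L_0^*(2)$. Since $L$ is the only odd integral lattice between $L_0$ and $L_0^*$, we have $O(N)=O(L_0)=O(L)$.

\begin{lem}\label{lem:lattices}
Every $\Gamma$-invariant lattice of full rank in $N_\Q$ is a rational multiple of $L_0$, $L$ or $L_0^*$. Of these three, only $L$ is a rational multiple of its dual.
\end{lem}

\begin{proof}
We use the form of $L$ and an orthogonal basis $f_1,\dots,f_{12}$ with $f_1^2=f_2^2=1$ and $f_i^2=-1$ for $i\geq3$. Let $\Sigma$ consist of the vectors $\pm f_i\pm f_j$ for $3\leq i<j$ and $f_k+f_3+f_4+f_5$ for $k=1,2$. They have square $-2$ and generate $L_0$. Any two are joined by a chain in $\Sigma$ with consecutive inner products $\pm1$.

Let $M$ be an invariant lattice. For $r\in\Sigma$, write $(M,r)=a_r\Z$ with $a_r>0$. The reflection $x\mapsto x+(x,r)r$ lies in $\Gamma$, so $a_rr\in M$. Hence $a_r=a_{r'}$ whenever $(r,r')=\pm1$. After rescaling $M$, all $a_r$ equal $1$, and $L_0\subset M\subset L_0^*$.

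The group $L_0^*/L_0\cong(\Z/2)^2$ has nonzero elements $f_{12}$, $w$ and $w-f_{12}$, where $w=\frac12\sum f_i$. The reflection in $f_{12}$ lies in $\Gamma$ and exchanges the last two. This proves the first assertion. The second holds because $[L_0^*:L_0]=4$ is not a twelfth power.
\end{proof}

\begin{pro}\label{pro:max}
Let $\Lambda\subset V$ be a $\Gamma$-invariant lattice of full rank, and let $\phi\in GL(\Lambda)$ normalize $\fg_\C$. Then $\phi=\pm h_V$ for some $h\in O(N)$. If also $\phi(\C\omega^n)=\C\omega'^n$ with $\omega,\omega'\in\cD$, then $\omega'\in\Gamma\omega$.
\end{pro}

\begin{proof}
Put $\Gamma'=\{g\in O(N_\Q):g_V\Lambda=\Lambda\}\supset\Gamma$. Choose an integer $d>0$ with
\begin{equation}\label{eq:d}
d\Lambda\subset V\cap N^{\otimes n}\subset d^{-1}\Lambda .
\end{equation}
For $g\in\Gamma'$ and isotropic $x\in N$ we have $(gx)^n\in d^{-2}N^{\otimes n}$, and hence $gx\in d^{-2}N$. These vectors $gx$ therefore generate a $\Gamma'$-invariant lattice of full rank. Lemma \ref{lem:lattices} gives $\Gamma'\subset O(L)$.

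Every automorphism of $\mathfrak{so}_{12}(\C)$ is conjugation by an element of $O_{12}(\C)$. By Schur's lemma, $\phi$ is thus a scalar multiple of $g_V$ for some $g\in O(N_\C)$. As $\phi$ is rational, conjugation by $g$ preserves $\fg$, and so preserves the algebra $\mathrm{End}(N_\Q)$ which $\fg$ generates. By the Skolem--Noether theorem, $g$ is a scalar multiple of some $h\in GL(N_\Q)$, which is necessarily a similitude.

For $\gamma\in\Gamma$, the rational isometry $h^{-1}\gamma h$ acts on $V$ as $\phi^{-1}\gamma_V\phi$. It therefore lies in $\Gamma'\subset O(L)$, so $hL$ is $\Gamma$-invariant. Being similar to $L$, the lattice $hL$ is a rational multiple of its dual. By Lemma \ref{lem:lattices} we may rescale $h$ so that $hL=L$. The multiplier of $h$ is then $\pm1$, and the signature excludes $-1$. So $h\in O(N)$. Now $\phi$ is a rational multiple of $h_V$, and determinants give $\phi=\pm h_V$.

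Under the last hypothesis, $h$ sends $\omega$ to $\omega'$. It then preserves $\cD$, so $h\in\Gamma$.
\end{proof}

For a smooth projective variety $Y$ of dimension $2n$, define $T(Y)$ as in the introduction, and put
\[
M(Y)=\{\ch(a)\sqrt{\td_Y}:a\in K^0_{\rm top}(Y)\}\subset H^*(Y,\Q).
\]

\begin{lem}\label{lem:bir}
The graph of a birational map $Y\dashrightarrow Y'$ of smooth projective varieties of dimension $2n$ induces an isomorphism of Hodge structures $T(Y)\to T(Y')$. It also identifies $T(Y)_\Q\cap M(Y)$ with $T(Y')_\Q\cap M(Y')$.
\end{lem}

\begin{proof}
It suffices to treat a birational morphism $p:W\to Y$. Then $p^*:T(Y)_\Q\to T(W)_\Q$ is an isomorphism with inverse $p_*$, and both maps preserve integral classes.

Cup product with a rational Hodge class of positive degree kills $H^{2n,0}$, hence kills $T_\Q$. So multiplication by any rational power of the Todd class is the identity on $T_\Q$, and $T_\Q\cap M=T_\Q\cap\ch(K^0_{\rm top})$. This is preserved by $p^*$. If $x=\ch(a)\in T(W)_\Q$, the topological Riemann--Roch theorem gives
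\[
\ch(p_!a)=p_*(x\td_W)\td_Y^{-1}=p_*x,
\]
so it is also preserved by $p_*$.
\end{proof}

A marking of $E$ with period $\omega$ gives an injective morphism of Hodge structures
\[
\iota:V_\omega\hookrightarrow H^{2n}(K^n,\Q)^H=H^{2n}(K^n/H,\Q)\xrightarrow{\ \varphi^*\ }H^{2n}(X_E,\Q).
\]
The intersection form of $X_E$ pulls back to $|H|^{-1}$ times the form of $N^{\otimes n}$. If $\omega$ is generic, then $\iota(V)=T(X_E)_\Q$.

\begin{lem}\label{lem:inv}
The lattices $\Lambda=\iota^{-1}H^{2n}(X_E,\Z)$ and $\Lambda^K=\iota^{-1}M(X_E)$ do not depend on the marked surface $E$. Both are $\Gamma$-invariant.
\end{lem}

\begin{proof}
They are constant on a small Kuranishi space. Two marked surfaces with the same generic period are isomorphic, and a lift of the isomorphism respects the markings up to sign. Hence they give the same lattices. Generic points are dense in the connected set $\cD^\circ$, so the first assertion follows. Changing the marking by an element of $\Gamma$ gives the second.
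\end{proof}

\section{Proof of Theorem 1.1}
We first deform a model together with $X_E$. The next lemma is a tool for this; for threefolds see Koll\'ar--Mori \cite[Section 12]{KM}. Its proof adapts the method of de Fernex--Hacon \cite[Section 4]{dFH}.

\begin{lem}\label{lem:ext}
Let $\cX\to S$ be a smooth projective family of Calabi--Yau manifolds over a smooth variety, let $0\in S$, and let $Y$ be a Calabi--Yau manifold birational to $X_0$. After replacing $S$ by an \'etale neighbourhood of $0$, there are a smooth projective family $\cY\to S$ with $Y_0=Y$ and a birational map $\cX\dashrightarrow\cY$ over $S$ which is birational on every fibre.
\end{lem}

\begin{proof}
The map $X_0\dashrightarrow Y$ is an isomorphism in codimension one. Let $A$ be the transform of an ample line bundle $\cO_Y(1)$. Since $H^1(\cO)=H^2(\cO)=0$ on the fibres, the relative Picard scheme is \'etale, and we may assume that $A$ extends to $\cA$ on $\cX$. Choose a relatively ample line bundle $\cA_0$ and put $\cA_s=(1-s)\cA_0+s\cA$. For rational $s\in[0,1]$, the restriction $\cA_s|_{X_0}$ is big and its stable base locus has codimension at least two. Let $\eta$ be the generic point of $S$. We claim that, for all sufficiently divisible $m$,
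\begin{equation}\label{eq:h0}
h^0(X_0,m\cA_s)=h^0(X_\eta,m\cA_s).
\end{equation}

Suppose first that $S$ is a curve and that $\cL=\cA_s$ is big on $X_\eta$. Shrink $S$ so that it is affine and $K_\cX\sim X_0\sim0$. Choose an effective $\Theta\sim_\Q\epsilon\cL$ not containing $X_0$, with $\epsilon>0$ so small that $(\cX,X_0+\Theta)$ is plt and $(X_0,\Theta|_{X_0})$ is terminal. By \cite[Corollary 1.4.2]{BCHM}, a $(K_\cX+\Theta)$-minimal model program with scaling over $S$,
\[
\cX=\cX^0\dashrightarrow\cX^1\dashrightarrow\cdots\dashrightarrow\cX^r,
\]
ends with the transform $\cL^r$ nef and big over $S$.

This is also a program for $K_\cX+X_0+\Theta$, and it cannot contract the whole fibre $X_0$. So each pair $(\cX^i,X_0^i+\Theta^i)$ is plt, and the fibre $X^i_0$ is normal and birational to $X_0$. By adjunction, the discrepancies of $(X^i_0,\mathrm{Diff}(\Theta^i))$ are at least those of $(X_0,\Theta|_{X_0})$. A divisor exceptional over $X_0$ has positive discrepancy, so it is not a divisor on $X_0^i$.

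We show by induction that $\cX\dashrightarrow\cX^i$ is an isomorphism near each codimension one point of $X_0$. If this holds for $i$, then $X_0\dashrightarrow X_0^i$ is an isomorphism in codimension one. Hence
\[
H^0(X^i_0,m\cL^i)=H^0(X_0,m\cL)
\]
for divisible $m$, and the stable base locus of $\cL^i|_{X_0^i}$ has codimension at least two. The curves in $X^i_0$ contracted at the next step are $\cL^i$-negative, so they lie in this locus. This completes the induction.

By Kawamata--Viehweg vanishing, the higher direct images of $m\cL^r$ vanish. So $h^0(X^r_0,m\cL^r)=h^0(X^r_\eta,m\cL^r)=h^0(X_\eta,m\cL)$, which is \eqref{eq:h0}.

Still over a curve, we have shown that the continuous functions $\vol(\cA_s|_{X_\eta})$ and $\vol(\cA_s|_{X_0})$ on $[0,1]$ agree wherever the first is positive. The first is positive at $s=0$, and the second is positive everywhere. So they agree everywhere, and \eqref{eq:h0} holds for all rational $s\in[0,1]$. For general $S$, apply this to the normalization of an irreducible curve through $0$ and a very general point. This proves the claim.

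Take $s=1$ and $R=\cO_{S,0}$. By \eqref{eq:h0} and Grauert's theorem, for divisible $k$ the algebra $\bigoplus_mH^0(\cX_R,mk\cA)$ is $R$-flat and reduces to $\bigoplus_mH^0(Y,\cO_Y(mk))$. We may assume that the latter is generated in degree one; by Nakayama's lemma, so is the former. Its Proj is flat and projective over $R$ with closed fibre $Y$, hence smooth. The rational map from $\cX_R$ to it is birational, because $\cA$ is big on $X_\eta$. It restricts to the given map on $X_0$, so it is an isomorphism at the generic point of $X_0$. Spreading out proves the lemma.
\end{proof}

\begin{pro}\label{pro:local}
Let $Y$ be a model of $X_E$, where $E$ is marked with period $\omega$. The Kuranishi family of $Y$ can be written as $(Y_t)_{t\in B}$, for a ball $B\subset\cD^\circ$ around $\omega$ with $Y_\omega=Y$. There is a flat family of injective morphisms of Hodge structures $\iota_t:V_t\to H^{2n}(Y_t,\Q)$ such that, for all $t\in B$:
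\begin{enumerate}
\item $Y_t$ is a model of $X_{E_t}$;
\item $\iota_t^{-1}H^{2n}(Y_t,\Z)=\Lambda$ and $\iota_t^{-1}M(Y_t)=\Lambda^K$;
\item $\iota_t(V_\C)$ is the subspace generated by $H^{2n,0}(Y_t)$ under contraction with $H^1(Y_t,T_{Y_t})$, and the resulting space of operators on $V_\C$ is $\fp_t$.
\end{enumerate}
\end{pro}

\begin{proof}
Apply Lemma \ref{lem:ext} to an algebraic Kuranishi family of $X_E$. Near $0$ its base is a ball $B$ and its fibres are the $X_{E_t}$, so we get a family satisfying (1). The class of the closure of the graph of $\cX\dashrightarrow\cY$ gives a flat family of morphisms of Hodge structures $H^{2n}(X_{E_t},\Q)\to H^{2n}(Y_t,\Q)$. Compose it with $\iota$ to define $\iota_t$.

For very general $t$, this morphism is induced by the graph of $X_{E_t}\dashrightarrow Y_t$, and $\iota(V)=T(X_{E_t})_\Q$. Lemmas \ref{lem:bir} and \ref{lem:inv} give injectivity and (2) at such $t$, hence everywhere by flatness.

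Since $H^{2n,0}(Y_t)=\iota_t(\C t^n)$, the period map of the family is an immersion. The Kodaira--Spencer map is therefore injective, and it is bijective by \eqref{eq:hodge}. By Griffiths' formula, contraction with Kodaira--Spencer classes is the differential of the period map. On the subvariation $V_t$ this differential is the action of $\fp_t$. Now (3) follows from \eqref{eq:gen}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
If $Y$ and $Y'$ are birational, then $Y$ is also a model of $X_{E'}$ and we may replace $Y'$ by $Y$. So in both cases we have an exact $\C$-linear equivalence $\Phi:D^b(Y)\to D^b(Y')$.

Its cohomological transform $\Phi^H:H^*(Y,\Q)\to H^*(Y',\Q)$ is an isomorphism which preserves each $\bigoplus_{p-q=k}H^{p,q}$ and maps $M(Y)$ onto $M(Y')$ \cite[Section 2]{AT}. By \cite{CRV,MS} (see also \cite[Section 2.2]{Ta}), it intertwines the actions of
\[
HH^2(Y)\cong H^2(\cO_Y)\oplus H^1(T_Y)\oplus H^0(\wedge^2T_Y)
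\]
and of the corresponding space for $Y'$. The first and last summands vanish, as $Y$ is Calabi--Yau and $\wedge^2T_Y\cong\Omega_Y^{2n-2}$.

Mark $E$ and $E'$, with periods $\omega$ and $\omega'$. Let $\iota$ and $\iota'$ be the embeddings given by Proposition \ref{pro:local} for $Y$ and $Y'$. As $\Phi^H$ preserves $H^{2n,0}$, part (3) shows that it maps $\iota(V)$ onto $\iota'(V)$. The map $\phi=\iota'^{-1}\Phi^H\iota$ then satisfies
\[
\phi\in GL(\Lambda^K),\qquad \phi(\C\omega^n)=\C\omega'^n,\qquad \phi\,\fp_\omega\phi^{-1}=\fp_{\omega'}.
\]
Since $\phi$ is real, \eqref{eq:gen} shows that it normalizes $\fg_\C$. Proposition \ref{pro:max} gives $\omega'\in\Gamma\omega$, so $E\cong E'$.

For the list of equivalences, (1) implies the other conditions. Also (5) implies (3), because the fundamental group is a birational invariant of smooth projective varieties.
\end{proof}

\section{Proof of Theorem 1.2}
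By Proposition \ref{pro:local}, being a model is an open condition in families. We must show that the Enriques surface cannot degenerate while the Calabi--Yau manifold stays smooth. We first exclude the possibility that the involution acquires fixed points.

\begin{lem}\label{lem:free}
Let $K_0$ be a projective $K3$ surface with an automorphism $\sigma_0$ such that $\sigma_0^2=1$, and let $H$ act on $K_0^n$ through $\sigma_0$. Suppose that $K_0^n/H$ is birational to a Calabi--Yau manifold $Y$ with the Hodge numbers \eqref{eq:hodge}. Then $\sigma_0$ has no fixed point.
\end{lem}

\begin{proof}
If $\sigma_0$ preserved the holomorphic two-form, then $K_0^n$ would have a nonzero $H$-invariant two-form, and $h^{2,0}(Y)\neq0$. So $\sigma_0$ is an anti-symplectic involution. The group $H$ acts faithfully and preserves the volume form. Hence $K_0^n/H$ is Gorenstein with trivial canonical bundle, and its orbifold Hodge numbers are the Hodge numbers of $Y$.

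Let $r$ be the rank of the invariant part of $H^2(K_0,\Z)$, and $\omega$ the two-form. Symmetrizing $\omega^{n-1}\otimes\alpha$, for anti-invariant $\alpha\in H^{1,1}(K_0)$, gives $20-r$ independent $H$-invariant classes of type $(2n-1,1)$. Thus $r\geq10$.

The untwisted sector contributes $r$ to $h^{1,1}$. Each conjugacy class of involutions in $H$ with a fixed component of codimension two contributes at least one more. Both $(12)$ and $(12)\sigma_{12}$ have such a component. If $\sigma_0$ has a fixed point, it fixes a curve, and $\sigma_{12}$ has such a component too. The elements $(12)$ and $\sigma_{12}$ are never conjugate, and $H$ is abelian for $n=2$. So we would get $h^{1,1}(Y)\geq r+e_n+1$, contrary to \eqref{eq:hodge}.
\end{proof}

We use the following standard observation. Suppose that a family over an irreducible variety $S$ is defined over a countable algebraically closed subfield $k\subset\C$. Call a point of $S(\C)$ very general if it lies on no proper closed subvariety defined over $k$. Each very general fibre is then identified with the geometric generic fibre by a field isomorphism $\C\cong\overline{\C(S)}$. Such identifications preserve the property of being birational, or isomorphic, to some $X_E$.

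\begin{pro}\label{pro:closed}
If one fibre of an algebraic Kuranishi family $\cY\to S$ is a model of some $X_E$, then every fibre is a model of some $X_{E'}$.
\end{pro}

\begin{proof}
Fix $0\in S$. By Proposition \ref{pro:local}, an open subset of $S$ is identified with a ball $B\subset\cD^\circ$ on which $Y_t$ is a model of $X_{E_t}$. Pull the family back to the normalization $C$ of an irreducible curve through $0$ and a point of $B$ with generic period. Uncountably many points of $C$ lie over generic periods in $B$. We keep the notation $0$ for a point above $0$, and put $C^*=C\setminus\{0\}$.

By the observation above, the geometric generic fibre over $C$ is a model. After taking a finite cover of $C$ and shrinking, we obtain a smooth projective family of $K3$ surfaces $\cK\to C^*$ with a free involution $\sigma$, and a map $\cK^n/H\dashrightarrow\cY$ which is birational on every fibre over $C^*$. Here products are taken over the base. By Theorem \ref{thm:1}, $K_t/\langle\sigma\rangle\cong E_t$ for $t$ over $B$. So $K_t/\langle\sigma\rangle$ is generic for some $t\in C^*$.

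The graph of $\cK^n\dashrightarrow\cY$ gives a morphism from the local system with fibre $V\subset(H^2(K_t,\Q)^-)^{\otimes n}$ to the one with fibre $H^{2n}(Y_t,\Q)$. It is nonzero on $V^{2n,0}$. It is therefore injective at a point where $V$ is a simple Hodge structure, and hence everywhere.

As $\cY$ is smooth over $0$, the local monodromy of $\cK$ at $0$ acts trivially on $V$. It thus sends every isotropic vector $x\in H^2(K_t,\Q)^-$ to $\pm x$, and has finite order on this space. On the invariant lattice, which has signature $(1,9)$, it fixes an ample class and again has finite order. After a further finite cover, $\cK$ extends to a projective semistable family over $C$ with trivial local monodromy.

By the theorem of Kulikov and Persson--Pinkham \cite{Ku,PP}, such a degeneration is bimeromorphic, over a disc around $0$, to a smooth family of $K3$ surfaces. A birational or bimeromorphic map to a smooth total space, proper over the base, contracts only ruled divisors (compare \cite{MM}). So the central fibre of $\cK$ has exactly one non-ruled component, and this is birational to a projective $K3$ surface $K_0$. For the same reason, $\sigma$ maps this component birationally to itself. It induces an automorphism $\sigma_0$ of $K_0$ with $\sigma_0^2=1$.

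Choose an open subset $\cU\subset\cK$, smooth over $C$, on which $\sigma$ is an automorphism and whose central fibre is a dense open subset of $K_0$. The central fibre of the normal variety $\cU^n/H$ is birational to $K_0^n/H$. It is not ruled, because $H$ preserves the volume form of $K_0^n$. Hence the birational map $\cU^n/H\dashrightarrow\cY$ does not contract it, and $Y_0$ is birational to $K_0^n/H$.

Hodge numbers are constant in the family $\cY$. By Lemma \ref{lem:free}, $E'=K_0/\langle\sigma_0\rangle$ is an Enriques surface, and $Y_0$ is a model of $X_{E'}$.
\end{proof}

\begin{lem}\label{lem:vg}
If $Y$ is deformation equivalent to $X_E$, then each very general fibre of an algebraic Kuranishi family of $Y$ is isomorphic to some $X_{E'}$.
\end{lem}

\begin{proof}
In an algebraic Kuranishi family, either all very general fibres have this form or none has. The other points form a meagre set. So the alternative is determined by the germ of the family at any point, and thus by any one fibre. It is therefore constant in smooth proper families of Calabi--Yau manifolds over a connected base. For $X_E$ the first alternative holds.
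\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
K\"ahler deformations of Calabi--Yau manifolds are Calabi--Yau. In any family, the fibres near a given one all occur in its algebraic Kuranishi family. By Proposition \ref{pro:closed}, the set of points whose fibre is a model is therefore open and closed. This gives $E'$, and Theorem \ref{thm:1} gives its uniqueness.

Now let $n\geq3$, and let $Y$ be deformation equivalent to $X_E$. In the base of an algebraic Kuranishi family, take a curve through the point of $Y$ and a very general point. By Lemma \ref{lem:vg}, after a finite cover and shrinking we get a smooth projective family $\cY\to C$ over a smooth curve, with $Y_0=Y$, which over $C^*$ is the fibrewise universal cover of a family of Hilbert schemes of Enriques surfaces.

The covering involution $\rho$ acts trivially on $H^2$ of the fibres, so it preserves a relative polarization. Since $Y$ is not ruled, the Matsusaka--Mumford theorem \cite[Theorem 2]{MM} extends $\rho$ to an involution of $\cY$. Its fixed locus is smooth over $C$ and empty over $C^*$, hence empty. Thus $\cY/\langle\rho\rangle$ deforms $Y/\langle\rho\rangle$ to the Hilbert scheme of an Enriques surface, and all of these are deformation equivalent.
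\end{proof}

\section{Proof of Theorem 1.3}
By Theorem \ref{thm:2}, $Y$ and $Y'$ are models of $X_E$ and $X_{E'}$ for some Enriques surfaces. We mark them, with periods $\omega$ and $\omega'$, and take $\iota$ and $\iota'$ from Proposition \ref{pro:local}. By Theorem \ref{thm:1}, condition (1) means that $E\cong E'$.

Assume (1). We may take $E=E'$, and write both Kuranishi families over the same ball $B$. By Lemma \ref{lem:vg} and Theorem \ref{thm:1}, we have $Y_t\cong X_{E_t}\cong Y'_t$ for $t$ outside a meagre set. Each such isomorphism yields a parallel transport operator $H^{2n}(Y,\Z)\to H^{2n}(Y',\Z)$. There are only countably many operators, so one of them occurs for a non-meagre set of $t$. The set where it respects the Hodge filtrations is closed and analytic, hence is all of $B$. It is thus an isomorphism of variations of Hodge structure. This gives (2), and differentiating at $\omega$ gives (3). Lemma \ref{lem:bir} gives (4).

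For each converse we find $\phi\in GL(\Lambda)$ which normalizes $\fg_\C$ and sends $\C\omega^n$ to $\C\omega'^n$. Proposition \ref{pro:max} then gives $E\cong E'$.

Under (3), we obtain $\phi$ exactly as in the proof of Theorem \ref{thm:1}, with $\Lambda$ in place of $\Lambda^K$.

Assume (2). By Proposition \ref{pro:local}(3) and \eqref{eq:gen}, the subspace $\iota(V_\C)$ and the algebra $\fg_\C$ of operators on it depend only on the manifold $Y$. The same proposition shows that they are flat in the Kuranishi family. By Theorem \ref{thm:2}, this applies to every member of the deformation class. So parallel transport preserves them, and the given operator restricts to the required $\phi$.

Finally assume (4), with $\omega$ generic. Then $T(Y)=\iota(\Lambda)$. The lattice $T(Y')$ is primitive in $\iota'(\Lambda)$ and has the same rank, so it equals $\iota'(\Lambda)$. We obtain $\phi\in GL(\Lambda)$ which is an isomorphism of Hodge structures $V_\omega\to V_{\omega'}$. It conjugates the Hodge group of $V_\omega$, whose Lie algebra is $\fg$, to that of $V_{\omega'}$, whose Lie algebra is contained in $\fg$. Hence it normalizes $\fg$. \qed

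\section{Proof of Theorem 1.4}
For $n=2$ we compute $\Lambda$. Write $a\cdot b=a\otimes b+b\otimes a$. For subgroups $A$ and $A'$ of a vector space, let $A\cdot A'$ be the group generated by the products $a\cdot a'$.

\begin{lem}\label{lem:two}
If $n=2$, then $\Lambda=V\cap(N\cdot N)$.
\end{lem}

\begin{proof}
Let $\beta:Z\to K^{[2]}$ be the blow-up of the surface of pairs $\{x,\sigma x\}$. By \cite[Proposition 2.6]{Ha}, there is a quotient map $q:Z\to X_E$ by the involution induced by $\sigma$. Regard symmetric tensors as rational classes on $K^{[2]}$ through the Hilbert--Chow morphism. Then $q^*\iota(v)=\beta^*v$ for $v\in V$.

Let $(a_i)$ be a basis of $H^2(K,\Z)$, and let $\mathfrak q_k$ denote the Nakajima operators, so that $\mathfrak q_1(a)\mathfrak q_1(b)=a\cdot b$. By Qin--Wang \cite{QW}, a basis of $H^4(K^{[2]},\Z)$ is
\[
\mathfrak q_1(1)\mathfrak q_1({\rm pt}),\qquad \mathfrak q_2(a_i),\qquad a_i\cdot a_j\ \ (i<j),\qquad \tfrac12\bigl(a_i\cdot a_i-\mathfrak q_2(a_i)\bigr).
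\]
If $v\in\Lambda$, then $v=\beta_*q^*\iota(v)$ is integral on $K^{[2]}$. As $N$ is primitive in $H^2(K,\Z)$, this basis shows that $v\in N\cdot N$.

Conversely, if $v=c+\sigma^*c$ with $c$ integral, then $\iota(v)=q_*\beta^*c$ is integral. For $a\in N$ and $b\in H^2(K,\Z)$, the choices $c=a\cdot b$ and $c=\frac12(a\cdot a-\mathfrak q_2(a))$ give $a\cdot(b-\sigma^*b)$ and $a\cdot a$. Let $G\subset N\cdot N$ be generated by these classes. We have
\[
(1-\sigma^*)H^2(K,\Z)=2N^*=2U\oplus U(2)\oplus E_8(-2).
\]
Hence $N\cdot N=G+\Z\,w\cdot w'$, where $w,w'$ is the standard basis of $U$. The contraction $a\cdot b\mapsto(a,b)$ is even on $G$, equals $1$ on $w\cdot w'$, and vanishes on $V$. Since $2w\cdot w'\in G$, we get $V\cap(N\cdot N)\subset G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4}(1)]
We construct the two periods by Kneser's method of neighbouring lattices.

\smallskip
\emph{Step 1. The surfaces.}
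Write $N=P\oplus F$, with $P=U\oplus U(2)$ and $F=E_8(-2)$. Let $w,w'$ and $u,u'$ be the standard bases of $U$ and $U(2)$. Put
\[
t_1=w+2w',\quad t_2=u+u',\quad T_0=\Z t_1\oplus\Z t_2,\quad A=\Z(w-2w')\oplus\Z(u-u').
\]
Then $T_0\cong\langle4\rangle^2$ and $A\cong\langle-4\rangle^2$, and the orthogonal complement of $T_0$ in $N$ is $R_0=A\oplus F$. Give $N_\Q$ the Hodge structure defined by $\omega=t_1+\sqrt{-1}\,t_2$. The rotation $J$ with $Jt_1=t_2$ and $Jt_2=-t_1$ is a Hodge isometry of $T_0$.

Choose a prime $p\equiv1\pmod4$ with $p^2>|O(R_0)|$, and $\kappa\in\Z_p$ with $\kappa^2=-1$. The $\kappa$-eigenspace of an isometry on $R_0/pR_0$ is totally isotropic, so it has at most $p^5$ elements. The space $F/pF$ has $(p^4-1)(p^3+1)>p^7$ nonzero isotropic vectors. By Hensel's lemma, there is therefore a primitive isotropic $v\in F\otimes\Z_p$ such that
\begin{equation}\label{eq:v}
f(v)\not\equiv\kappa v\pmod p\qquad\text{for all }f\in O(R_0).
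\end{equation}

Put $t=t_1+\kappa t_2$, so that $t$ is isotropic and $Jt=-\kappa t$. Put $z_1=t+v$ and $z_2=Jt+v$. For $j=1,2$, let $N_j\subset N_\Q$ agree with $N$ at every prime other than $p$, and let
\[
N_j\otimes\Z_p=\{x\in N\otimes\Z_p:(x,z_j)\in p\Z_p\}+\Z_p\,z_j/p .
\]
The lattice $N_j$ is even and has the signature and discriminant form of $N$. So $N_j\cong N$, by Nikulin's uniqueness theorem for indefinite even $2$-elementary lattices \cite[Theorem 3.6.2]{Ni}. The intersections of $N_j$ with $(T_0)_\Q$ and $(R_0)_\Q$ do not depend on $j$; they are
\[
T=\{x\in T_0:(x,t)\in p\Z_p\},\qquad R=\{x\in R_0:(x,v)\in p\Z_p\}.
\]
All squares in $R$ are divisible by $4$. Hence $(N_j,\omega)$ is the period of an Enriques surface $E_j$.

\smallskip
\emph{Step 2. The surfaces are not isomorphic.}
Suppose that $f:N_1\to N_2$ is a Hodge isometry. It preserves $T$ and $R$. On $T$ it is a rational rotation of finite order, hence a power of $J$. It also preserves $N\otimes\Z_2$, while $(t_1,N)=\Z$ and $(t_2,N)=2\Z$. So $f|_T=\pm1$, and we may assume $f|_T=1$. Since $\kappa z_2=t+\kappa v$, we get
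\begin{equation}\label{eq:fv}
(f(v)-\kappa v)/p=f(z_1/p)-\kappa z_2/p\in R\otimes\Z_p .
\end{equation}

The $p$-part of $R^*/R$ is a hyperbolic plane over $\mathbb F_p$. Its two isotropic lines are the line spanned by $v/p$ and the line $R_0/R$. By \eqref{eq:fv}, $f$ preserves the first, and hence the second. Thus $f$ induces an element of $O(R_0)$, and \eqref{eq:fv} contradicts \eqref{eq:v}.

\smallskip
\emph{Step 3. An isometry of the non-algebraic parts.}
Let $W_0$ be the traceless part of $T_\Q\cdot T_\Q$; over $\C$ it is spanned by $\omega^2$ and $\bar\omega^2$. Consider the orthogonal sum
\[
W=W_0\oplus(T_\Q\cdot A_\Q)\oplus(T_\Q\cdot F_\Q)\subset V,
\]
of dimension $22$. By \eqref{eq:hodge}, its image spans the orthogonal complement of $H^{2,2}$ in $H^4(X_{E_j},\C)$. By Lemma \ref{lem:two}, the integral classes in this image form the lattice $W_j=W\cap(N_j\cdot N_j)$. Define a Hodge isometry of $W$ by
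\[
\phi=(-1)\oplus(-1)\oplus(J\otimes1).
\]
We check at each prime that $\phi(W_1)=W_2$.

At a prime $\ell\neq p$, both lattices are the $\ell$-adic completion of
\[
\bigl(W\cap(P\cdot P)\bigr)\oplus(T_0\cdot F).
\]
The map $\phi$ is $-1$ on the first summand and $J\otimes1$ on the second, so it preserves this lattice.

At $p$, write $N_j\otimes\Z_p=Q_j\oplus(A\otimes\Z_p)$, where $Q_j\subset(T_0\oplus F)\otimes\Q_p$. The isometry $g=J\oplus1$ sends $Q_1$ to $Q_2$, and
\[
W_j\otimes\Z_p=\bigl((W\otimes\Q_p)\cap(Q_j\cdot Q_j)\bigr)\oplus\bigl((T\cdot A)\otimes\Z_p\bigr).
\]
Since $J\otimes J=-1$ on $W_0$, the map $\phi$ equals $g\otimes g$ on the first summand. It equals $-1$ on the second. So $\phi(W_1)=W_2$.

\smallskip
\emph{Step 4. Extension to $H^4$.}
We use a theorem of James \cite{Ja}. In an odd unimodular lattice of signature $(b^+,b^-)$, take two primitive sublattices of rank less than $\min(b^+,b^-)$, neither containing a characteristic vector. Then every isometry between them extends to the whole lattice.

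The unimodular lattices $H^4(X_{E_j},\Z)$ are isometric, as the manifolds are deformation equivalent. The space $V$ has signature $(57,20)$, so $b^+\geq57$. The Hodge--Riemann relations give $b^-=2h^{3,1}+h^{1,1}-1=31$. Both numbers exceed $22$.

The vector $u-u'\in R$ has square $-4$ and pairs evenly with $N_j$. By \cite[Section 6]{Na}, $E_j$ therefore contains a smooth rational curve $C$. The plane $C^{[2]}\subset E_j^{[2]}$ lifts to $X_{E_j}$. Its normal bundle is $\Omega^1_{\mathbb P^2}$, as for the corresponding Lagrangian plane in the Hilbert square of the $K3$ cover. So it has self-intersection $3$. Its class is orthogonal to $W_j$. Hence $H^4(X_{E_j},\Z)$ is odd and $W_j$ contains no characteristic vector.

Thus $\phi$ extends to an isometry $H^4(X_{E_1},\Z)\to H^4(X_{E_2},\Z)$. The orthogonal complements of $W_1$ and $W_2$ have type $(2,2)$, so the extension is a Hodge isometry.
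\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4}(2)]
Fix $d$ as in \eqref{eq:d} for the lattice $\Lambda$ of Lemma \ref{lem:inv}; it depends only on $n$. Let $K$ be a projective $K3$ surface and put $W=T(K^n)$. For every marked Enriques quotient $E$ of $K$, we have $W_\Q\subset V$ and $W=W_\Q\cap N^{\otimes n}$, since $N$ is primitive in $H^2(K,\Z)$. The map $\iota$ identifies $T(X_E)$ with $W_\Q\cap\Lambda$, equipped with $|H|^{-1}$ times the intersection form of $K^n$. Moreover,
\[
dW\subset W_\Q\cap\Lambda\subset d^{-1}W .
\]
As the rank of $W$ is at most $\dim V$, the number of such intermediate lattices is bounded by a constant $c$ depending only on $n$. By \cite[Theorem 0.1]{Oh}, we can choose $K$ with at least $cl$ non-isomorphic Enriques quotients. At least $l$ of them give the same lattice.
\end{proof}

\end{document}
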